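# The invariance principle for functional cross-covariances, using only independent sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rice and Shum proved that the sequential cross-covariance estimator of two weakly dependent functional time series can be approximated uniformly by Gaussian processes. We give a short proof whose only imported limit theorem is the central limit theorem for i.i.d. vectors. We restart the series every $n$ steps. The difference between the versions restarted every $n$ and every $2n$ steps consists of i.i.d. pieces. So does the difference between a restarted version and a suitable Brownian motion. One elementary estimate controls both. The argument needs weaker hypotheses than the original theorem and no enlargement of the probability space.

## 1. The theorem and its background

### Notation

All Hilbert spaces are real and separable, and their norms are written $|\cdot|$. For a random element $Z$ and a process $A$, put
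$$
\|Z\|_p=(E|Z|^p)^{1/p},\qquad \|Z\|=\|Z\|_2,\qquad [A]_T=\Big\|\sup_{0\le t\le T}|A(t)|\Big\|.
$$
Tensor products carry the Hilbert norm, so $|f\otimes h|=|f||h|$. For functions, $(f\otimes h)(t,s)=f(t)h(s)$. A *Brownian motion with covariance $D$* is a continuous centered Gaussian process $B$ with $E[B(x)\otimes B(y)]=\min(x,y)D$.

Throughout, $(\epsilon_i)_{i\in\mathbb Z}$ is an i.i.d. sequence in an arbitrary measurable space, and $T$ is a positive integer.

### Statement

Let $(X_i,Y_i)=g(\epsilon_i,\epsilon_{i-1},\dots)$, where $g$ is measurable with values in $L^2[0,1]\times L^2[0,1]$. Given an independent copy $(\epsilon_i^*)$ of the innovations, define for $k\ge1$
$$
(X_k^*,Y_k^*)=g(\epsilon_k,\dots,\epsilon_1,\epsilon_0^*,\epsilon_{-1}^*,\dots),\qquad
\nu_k=\|X_k-X_k^*\|_4+\|Y_k-Y_k^*\|_4 .
$$
Let $\bar X,\bar Y$ be the means of the first $T$ observations. Put
$$
C=E[(X_0-EX_0)\otimes(Y_0-EY_0)],\qquad
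\hat C(x)=\frac1T\sum_{i=1}^{\lfloor Tx\rfloor}(X_i-\bar X)\otimes(Y_i-\bar Y),
$$
$$
\xi_i=(X_i-EX_0)\otimes(Y_i-EY_0)-C .
$$

**Theorem 1.** *Suppose that $\|X_0\|_4+\|Y_0\|_4<\infty$ and $\sum_k\nu_k/\sqrt k<\infty$. Then the long-run covariance*
$$
D=\sum_{\ell\in\mathbb Z}E[\xi_0\otimes\xi_\ell]\tag{1}
$$
*exists in $L^2[0,1]^4$ as a Cesàro sum. The series converges absolutely if $\sum_k\nu_k<\infty$. On the given probability space there are $L^2[0,1]^2$-valued Brownian motions $\Gamma_T$ with covariance $D$ such that*
$$
E\sup_{0\le x\le1}\Big|\sqrt T\Big(\hat C(x)-\frac{\lfloor Tx\rfloor}{T}C\Big)-\Gamma_T(x)\Big|\longrightarrow0 .\tag{2}
$$

This contains the main theorem of Rice and Shum [16, Theorem 2.1]. They assume that, for some $p>4$, the two coupling errors are $O(k^{-\alpha})$ and $O(k^{-\beta})$ in $L^p$, with $\alpha,\beta>1$. This gives $\sum\nu_k<\infty$. Finiteness of $\|X_0\|_p$ and $\|Y_0\|_p$ is an implicit part of their assumption and is invoked in their proof. Their conclusion is that the square of the supremum in (2) is $o_P(1)$.

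### Previous proofs

Rice and Shum obtain their theorem by quoting an invariance principle for dependent Hilbert-valued variables, and the difficulty lies in that principle.

Berkes, Horváth and Rice [1] proved such a principle under moments of order greater than two. They use $m$-dependent approximation, moment inequalities, finite-dimensional projection and the Skorokhod–Dudley–Wichura theorem. Jirak [8] obtained it with second moments and a milder coupling condition. His is the result quoted in [16], and I rely on [3, 16] for its description.

The shortest earlier route I know goes through martingales. One writes $\xi_i$ as a martingale difference plus a coboundary, following Gordin [7]. One then applies the functional central limit theorem (CLT) for stationary ergodic martingale differences in Hilbert space. Finally one converts weak convergence on path space into a coupling.

Martingale methods also give very general conditions; see Dedecker and Merlevède [6] and Cuny [5]. In particular, [5, Theorem 1.1] gives convergence in law under the condition $\sum_k k^{-1/2}\|E[\xi_k\mid\epsilon_0,\epsilon_{-1},\dots]\|<\infty$, which our hypothesis implies.

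### What is new

The contribution is the proof. The weaker hypotheses of Theorem 1 come at no extra cost here, but they are within reach of the results just cited. The simplification is that no limit theorem for dependent variables, and no functional limit theorem, is needed as an input.

| | $m$-dependent route | Martingale route | This paper |
|---|---|---|---|
| Reduces to | $m$-dependent sums | martingales | i.i.d. sums |
| Limit theorem needed | functional CLT for $m$-dependent vectors | functional CLT for martingales | ordinary i.i.d. CLT |
| Tightness on path space | within that theorem | within that theorem | not used |
| Source of $\Gamma_T$ | weak convergence, then a representation theorem | the same | one block coupling, repeated |

The individual devices have precedents.

* Conditioning on finitely many innovations is classical [2, §21].
* Dyadic decompositions underlie the maximal inequalities of Peligrad, Utev and Wu [13, 14]. Their arguments rest on martingales, whereas our dyadic layers have independent pieces.
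* Coupling independent block sums with Gaussian variables and then applying a maximal inequality goes back to Csörgő and Révész [4]; see also [10, 15]. Mies and Steland [11] do this with Wasserstein couplings.

For a survey of the earlier methods, see [12].

## 2. Tools

We use four textbook facts about a Hilbert space $H$.

**(F1) Doob's inequality.** If $Z_1,\dots,Z_K$ are i.i.d., centered and square integrable in $H$, then
$$
\Big\|\max_{k\le K}|Z_1+\dots+Z_k|\Big\|\le2\sqrt K\,\|Z_1\|.
$$
Likewise, $[B]_T\le2\|B(T)\|$ for a Brownian motion $B$.

**(F2) The Wasserstein metric** [17, Theorems 4.1, 6.9, 6.18]. For laws on $H$ with finite second moment, let $w(\mu,\mu')$ be the infimum of $\|Z-Z'\|$ over all pairs with $Z\sim\mu$ and $Z'\sim\mu'$. The infimum is attained, and $w$ is a complete metric. Convergence in $w$ is equivalent to weak convergence together with convergence of $E|Z|^2$. As an argument of $w$, a random variable stands for its law.

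**(F3) The i.i.d. CLT.** For $Z_j$ as in (F1), $K^{-1/2}(Z_1+\dots+Z_K)$ converges in $w$ to the centered Gaussian law with the covariance of $Z_1$.

In finite dimensions, (F3) is the classical CLT combined with (F2). The general case follows by applying a finite-rank orthogonal projection $\Pi$. This moves the normalized sum and the Gaussian variable each by $\|Z_1-\Pi Z_1\|$ in $L^2$, which can be made arbitrarily small.

**(F4) Sampling from a conditional law** [9, Theorem 6.10]. Let $(U',B')$ be a pair of random elements of Polish spaces. There is a measurable $f$ such that $(U,f(U,\vartheta))$ has the law of $(U',B')$ whenever $U$ has the law of $U'$ and $\vartheta$ is uniform on $[0,1]$ and independent of $U$.

Let $A$ be an $H$-valued càdlàg process with $A(0)=0$. Its *pieces of length $n$* are the paths
$$
\big(A((j-1)n+t)-A((j-1)n)\big)_{0\le t\le n},\qquad j=1,2,\dots
$$

**Lemma 2.** *If these pieces are i.i.d., $EA(n)=0$ and $[A]_n<\infty$, then*
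$$
\text{(a)}\quad [A]_T\le3\sqrt{\lceil T/n\rceil}\;[A]_n,
\qquad\qquad
\text{(b)}\quad \limsup_{T\to\infty}\frac{[A]_T}{\sqrt T}\le\frac{2\|A(n)\|}{\sqrt n}.
$$

*Proof.* Let $K=\lceil T/n\rceil$, and let $R_j$ be the supremum norm of the $j$th piece. Applying (F1) at the multiples of $n$ gives
$$
[A]_T\le2\sqrt K\,\|A(n)\|+\Big\|\max_{j\le K}R_j\Big\|.
$$
For every $c\ge0$,
$$
E\max_{j\le K}R_j^2\le c^2+K\,E\big[R_1^2\,\mathbf 1\{R_1>c\}\big].
$$
Taking $c=0$ gives (a). Letting $T\to\infty$ and then $c\to\infty$ gives (b). ∎

## 3. The invariance principle

In this section $\xi_i=h(\epsilon_i,\epsilon_{i-1},\dots)$ is any centered, square integrable, $H$-valued sequence with $h$ measurable. Put
$$
S(t)=\sum_{1\le i\le t}\xi_i,\qquad
\delta_k=\big\|\xi_k-E[\xi_k\mid\epsilon_1,\dots,\epsilon_k]\big\|,\qquad
\Delta_n=\delta_1+\dots+\delta_n .
$$

**Theorem 3.** *Suppose that $\sum_k\delta_k/\sqrt k<\infty$. Then $D=\lim_T T^{-1}E[S(T)\otimes S(T)]$ exists in $H\otimes H$. There are Brownian motions $\Gamma_T$ with covariance $D$, measurable with respect to $(\epsilon_i)_{i\in\mathbb Z}$, such that*
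$$
\Big\|\sup_{0\le x\le1}\big|T^{-1/2}S(Tx)-\Gamma_T(x)\big|\Big\|\longrightarrow0 .
$$
*In particular, $[S]_T=O(\sqrt T)$.*

*Proof.* The letters $n,m,N$ denote powers of two.

**Step 1. Restart every $n$ steps.** For $(j-1)n<i\le jn$, let
$$
\xi_i^{(n)}=E[\xi_i\mid\epsilon_{(j-1)n+1},\dots,\epsilon_i],
\qquad\text{and put}\qquad
S^{(n)}(t)=\sum_{1\le i\le t}\xi^{(n)}_i .
$$
Each piece of length $n$ of $S^{(n)}$ is the same function of its own block of innovations. These pieces are therefore i.i.d., and they are centered. The same holds for the pieces of length $2n$ of $S^{(2n)}-S^{(n)}$.

Consider the first piece of this difference. For $i\le n$ we have $\xi_i^{(2n)}=\xi_i^{(n)}$. For $n<i\le2n$, contraction of conditional expectation and stationarity give
$$
\big\|\xi_i^{(2n)}-\xi_i^{(n)}\big\|
=\big\|E[\xi_i-\xi_i^{(n)}\mid\epsilon_1,\dots,\epsilon_i]\big\|\le\delta_{i-n}.
$$
By the triangle inequality, $[S^{(2n)}-S^{(n)}]_{2n}\le\Delta_n$. If $T\ge n$, then $\lceil T/(2n)\rceil\le T/n$, so Lemma 2(a) yields
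$$
[S^{(2n)}-S^{(n)}]_T\le3\Delta_n\sqrt{T/n}.\tag{3}
$$

Let $N$ be the power of two with $T\le N<2T$. Since $\|\xi_i-\xi_i^{(N)}\|=\delta_i$ for $i\le N$,
$$
[S-S^{(N)}]_T\le\Delta_N\le3\Delta_N\sqrt{T/N}.
$$
Adding (3) at the lengths $n,2n,\dots,N/2$ gives
$$
[S-S^{(n)}]_T\le\rho_n\sqrt T\quad(T\ge n),
\qquad\text{where}\quad
\rho_n=3\sum_{m=n,2n,4n,\dots}\frac{\Delta_m}{\sqrt m}.\tag{4}
$$
Interchanging the two sums and summing a geometric series, we get
$$
\rho_1\le\frac{3}{1-2^{-1/2}}\sum_{k\ge1}\frac{\delta_k}{\sqrt k}<\infty .
$$
Thus $\rho_n$ is the tail of a convergent series, and $\rho_n\to0$.

**Step 2. Find the Gaussian law.** Let $\mu_T$ be the law of $S(T)/\sqrt T$. For fixed $n$, the variable $S^{(n)}(T)$ is a sum of $\lfloor T/n\rfloor$ centered i.i.d. variables, plus a remainder of $L^2$ norm at most $n\|\xi_0\|$. By (F3), $S^{(n)}(T)/\sqrt T$ converges in $w$ to a centered Gaussian law $\gamma_n$. By (4),
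$$
\limsup_{T\to\infty}w(\mu_T,\gamma_n)\le\rho_n .
$$
Since $\rho_n\to0$, the sequence $(\mu_T)$ is Cauchy. Its limit $\gamma$ satisfies $w(\gamma,\gamma_n)\le\rho_n$. Every one-dimensional projection of $\gamma$ is thus a limit of centered normal laws, so $\gamma$ is centered Gaussian.

Let $D$ be the covariance of $\gamma$. The inequality
$$
\big|E[Z\otimes Z]-E[Z'\otimes Z']\big|\le\|Z-Z'\|\,(\|Z\|+\|Z'\|)
$$
shows that $T^{-1}E[S(T)\otimes S(T)]\to D$.

**Step 3. Couple one block and repeat.** Fix $n$, and let $U_j=S^{(n)}(jn)-S^{(n)}((j-1)n)$. By (4) with $T=n$,
$$
\eta_n:=w(U_1/\sqrt n,\gamma)\le\rho_n+w(\mu_n,\gamma),
$$
which tends to $0$ as $n\to\infty$.

On an auxiliary space choose $(U',G)$ such that $U'$ has the law of $U_1$, $G/\sqrt n$ has law $\gamma$, and $\|U'-G\|=\eta_n\sqrt n$. Take an independent Brownian motion $B$ with covariance $D$, and set
$$
B'(t)=B(t)-\tfrac tnB(n)+\tfrac tnG,\qquad0\le t\le n .
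$$
The bridge $B(t)-\frac tnB(n)$ is independent of $B(n)$, and $G$ has the law of $B(n)$. So $B'$ is a Brownian motion on $[0,n]$ with covariance $D$, and $B'(n)=G$.

Let $\vartheta_1,\vartheta_2,\dots$ be i.i.d. uniform variables independent of $(\epsilon_i)_{i\ge1}$. They are constructed at the end of the proof. Take $f$ from (F4) for the pair $(U',B')$, and let $W_n$ be the process whose $j$th piece of length $n$ is $f(U_j,\vartheta_j)$. These pieces are independent Brownian paths, so $W_n$ is a Brownian motion with covariance $D$.

The $j$th piece of $S^{(n)}-W_n$ is a fixed function of $\vartheta_j$ and the $j$th block of innovations. Hence these pieces are i.i.d. They are centered, their suprema are square integrable by (F1), and $\|S^{(n)}(n)-W_n(n)\|=\eta_n\sqrt n$. Lemma 2(b) and (4) give
$$
\limsup_{T\to\infty}T^{-1/2}[S-W_n]_T\le\rho_n+2\eta_n .
$$
The right side tends to $0$ as $n\to\infty$. Therefore $\inf_nT^{-1/2}[S-W_n]_T\to0$ as $T\to\infty$. Choose $n(T)$ attaining this infimum to within $1/T$, and set
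$$
\Gamma_T(x)=T^{-1/2}W_{n(T)}(Tx).
$$
This is the required Brownian motion. The bound $[S]_T=O(\sqrt T)$ now follows from (F1).

*The uniform variables.* The processes $S^{(n)}$ do not involve the innovations with $i\le0$, so we use those. If every event $\{\epsilon_0\in M\}$ has probability $0$ or $1$, then $\xi_i=0$ almost surely and we take $\Gamma_T=0$. Otherwise fix $M$ with $0<P(\epsilon_0\in M)<1$, and choose distinct nonpositive integers $i(j,l)$ for $j,l\ge1$. The variables
$$
V_j=\sum_{l\ge1}3^{-l}\,\mathbf 1\{\epsilon_{i(j,l)}\in M\}
$$
are i.i.d. with a continuous distribution function $F$. Take $\vartheta_j=F(V_j)$. ∎

## 4. Proof of Theorem 1

Subtracting the means changes none of $C,\hat C,\xi_i,\nu_k$, so assume $EX_0=EY_0=0$. Then $\xi_k=X_k\otimes Y_k-C$ is centered and square integrable. Put $\xi_k^*=X_k^*\otimes Y_k^*-C$. Since
$$
\xi_k-\xi_k^*=(X_k-X_k^*)\otimes Y_k+X_k^*\otimes(Y_k-Y_k^*),
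$$
the Cauchy–Schwarz inequality gives $\|\xi_k-\xi_k^*\|\le(\|X_0\|_4+\|Y_0\|_4)\nu_k$.

For each of $\zeta=\xi,X,Y$, integrating out the starred innovations gives
$$
\zeta_k-E[\zeta_k\mid\epsilon_1,\dots,\epsilon_k]
=E\big[\zeta_k-\zeta_k^*\mid(\epsilon_i)_{i\in\mathbb Z}\big].
$$
All three sequences therefore have $\delta_k=O(\nu_k)$, and Theorem 3 applies to each. Call their partial sums $S,S_X,S_Y$. Let $D$ and $\Gamma_T$ be given by Theorem 3 for $\xi$.

**The sample means.** With $k=\lfloor Tx\rfloor$, expanding the product gives
$$
T\hat C(x)-kC-S(k)
=-\frac{S_X(k)\otimes S_Y(T)}T-\frac{S_X(T)\otimes S_Y(k)}T+\frac{k\,S_X(T)\otimes S_Y(T)}{T^2}.
$$
By Cauchy–Schwarz, the expected supremum over $x$ of the norm of the right side is at most
$$
3T^{-1}[S_X]_T[S_Y]_T=O(1).
$$
Dividing by $\sqrt T$ and using Theorem 3 proves (2).

**The covariance.** By stationarity,
$$
T^{-1}E[S(T)\otimes S(T)]=\sum_{|\ell|<T}\Big(1-\frac{|\ell|}T\Big)E[\xi_0\otimes\xi_\ell].
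$$
So $D$ is the Cesàro sum of (1). For $\ell\ge1$, the variable $E[\xi_\ell\mid\epsilon_1,\dots,\epsilon_\ell]$ is centered and independent of $\xi_0$. Subtracting it from $\xi_\ell$ gives
$$
\big|E[\xi_0\otimes\xi_{-\ell}]\big|=\big|E[\xi_0\otimes\xi_\ell]\big|\le\|\xi_0\|\,\delta_\ell=O(\nu_\ell).
$$
If $\sum\nu_\ell<\infty$, the series (1) therefore converges absolutely, and its sum is $D$. ∎

## 5. Two remarks

**Scalar form of $\Gamma_T$.** Rice and Shum write $\Gamma_T$ as a field $\Gamma_T(t,s,x)$. Such a version always exists. Let $(\lambda_j,\varphi_j)$ be a complete orthonormal eigensystem of $D$. Then $\Gamma_T(x)=\sum_jb_j(x)\varphi_j$, where the $b_j$ are independent real Brownian motions with variances $\lambda_j$, and $\sum\lambda_j<\infty$. By (F1),
$$
E\iint\sup_x\Big|\sum_{d<j\le d'}b_j(x)\varphi_j(t,s)\Big|^2dt\,ds\le4\sum_{j>d}\lambda_j .
$$
So a subsequence of the partial sums converges uniformly in $x$ for almost every $(\omega,t,s)$. Set the limit to zero where it fails to exist, and also on the null set of $(t,s)$ for which convergence is not almost sure. The result is a centered Gaussian field that almost surely represents $\Gamma_T(x)$ for all $x$. For almost every $(t,s,u,v)$ it satisfies
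$$
\operatorname{cov}\big(\Gamma_T(t,s,x),\Gamma_T(u,v,y)\big)=\min(x,y)\,D(t,s,u,v).
$$

**The decay exponent is optimal.** Theorem 1 allows $\alpha,\beta>1/2$ in place of $\alpha,\beta>1$. It cannot be extended to the exponent $1/2$.

To see this, let $\epsilon_i=(z_i,\sigma_i)$, where $z_i$ is standard normal and $\sigma_i$ is an independent fair sign. Put $L_i=\sum_{j\ge0}z_{i-j}/(j+1)$, and take the constant functions $X_i\equiv\sigma_iL_i$ and $Y_i\equiv\sigma_i$. All moments are finite, $C=0$, and the coupling errors are $O(k^{-1/2})$ in every $L^p$ with $p<\infty$.

Each of $(X_i)$ and $(Y_i)$ is a centered uncorrelated sequence, so $E|\bar X\bar Y|=O(1/T)$. Hence
$$
\sqrt T\,\hat C(1)=T^{-1/2}\sum_{i=1}^TL_i+o_P(1).
$$
The first term on the right is normal. Its variance tends to infinity, because $E[L_0L_\ell]\ge1/(\ell+1)$ for $\ell\ge0$. Thus $\sqrt T\,\hat C(1)$ is not bounded in probability.
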